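# A short proof that compact nilspaces are quotients of free nilspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, González-Sánchez and Szegedy proved that every compact finite-rank nilspace is the quotient of a free nilspace by a higher-order lattice action. They deduced a double-coset representation and extended both results to all compact nilspaces. We give a short proof of all three theorems. The key step is an elementary proof that continuous cocycles on free nilspaces are coboundaries: one sums along integer coordinates and integrates along real ones.

## 1. Results and previous work

A *free $k$-step nilspace* is a product
$$F=\prod_{i=1}^k \mathcal D_i(B_i),\qquad B_i=\mathbb Z^{a_i}\times\mathbb R^{b_i}.$$
Write $x_{<i}=(x_1,\dots,x_{i-1})$ for $x\in F$, and let $F_j$ be the product of the first $j$ factors. Let $\Theta_i(F)$ be the group of translations of height $i$, and put $\Theta(F)=\Theta_1(F)$. There are natural homomorphisms $\eta_j:\Theta(F)\to\Theta(F_j)$, and $\Theta_j(F_j)$ is the group of shifts by $B_j$ (see Section 4).

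For $\Gamma\le\Theta(F)$ put $\Gamma_i=\Gamma\cap\Theta_i(F)$. The group $\Gamma$ is *fiber-transitive* if $y\in\Gamma x$ and $y_{<i}=x_{<i}$ imply $y\in\Gamma_i x$. It is a *translation lattice* if, in addition, each $\eta_j(\Gamma)\cap\Theta_j(F_j)$ is discrete and cocompact in $B_j$. In [5] this is called a cocompact $k$-th order lattice action.

Quotients carry the quotient topology and the projected cubes. An isomorphism is a homeomorphism that maps cubes onto cubes. We abbreviate "compact finite-rank" to CFR.

**Theorem 1** ([5, Theorems 1.7 and 6.2]). *Every $k$-step CFR nilspace $X$ is isomorphic to $F/\Gamma$, where $F$ is a free $k$-step nilspace and $\Gamma\le\Theta(F)$ is a discrete, finitely generated translation lattice.*

**Theorem 2** ([5, Theorem 1.11]). *Every $k$-step CFR nilspace is isomorphic to $K\backslash G/\Gamma$. Here $G$ is a compactly generated Lie group with a degree-$k$ filtration by closed subgroups $G_i$ and with the Host–Kra cubes, $K$ is a closed subgroup, and $\Gamma$ is a discrete subgroup. With $K_i=K\cap G_i$ and $\Gamma_i=\Gamma\cap G_i$, the following hold for all $g$ and $i$:*

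1. *$Kg\Gamma\cap KgG_i=Kg\Gamma_i$ and $Kg\Gamma\cap G_ig\Gamma=K_ig\Gamma$;*
2. *$KG_{i+1}/G_{i+1}$ is closed in $G/G_{i+1}$;*
3. *the image of $\Gamma_i$ in $G_i/(K_iG_{i+1})$ is discrete and cocompact.*

Given free $k$-step nilspaces $E^1,E^2,\dots$, put $F^m=E^1\times\dots\times E^m$ and $F=\prod_m E^m$. Such an $F$ is called *graded pro-free*. Its *graded translation group* consists of the maps $F\to F$ that induce a translation on every $F^m$.

**Theorem 3** ([5, Theorems 1.13 and 1.14, and §8]). *For every compact $k$-step nilspace $X$ there are a graded pro-free $k$-step nilspace $F$, with pro-Lie graded translation group $G$, and a closed, pro-discrete, fiber-transitive subgroup $\Gamma\le G$, such that*
$$X\cong F/\Gamma\cong K\backslash G/\Gamma,\qquad K=\operatorname{Stab}_G(0).$$
*The image of $\Gamma$ in each $\Theta(F^m)$ is a translation lattice.*

### Previous work

CFR nilspaces with connected structure groups are nilmanifolds, by Antolín Camarena and Szegedy [1]; Gutman, Manners and Varjú gave another proof [9]. Szegedy proved that extensions of discrete free nilspaces split [11, Theorem 5].

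The only proof of Theorem 1 known to me is the original one in [5]. It has four main parts:

- a theory of locally compact nilspaces, including fiber products, an open mapping theorem and translation bundles;
- Taylor expansions for morphisms on free nilspaces, including circle-valued ones;
- a splitting theorem [5, Theorem 4.1], proved by lifting translations, showing that the translation group of the extension is a Lie group, and lifting one-parameter subgroups;
- an algebraic and topological theory of quotients by fiber-transitive groups.

The later papers [6, 7] use these results as inputs. In particular, [7] uses the splitting theorem to show that $\Gamma$ can be chosen to act freely, and deduces the Jamneshan–Tao conjecture. That strengthening is not reproved here, nor is the converse statement [5, Theorem 1.10].

### What is new

The contribution is the proof, which replaces those four parts with two arguments.

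First, Proposition 4 solves the cocycle equation on a free nilspace directly, using one-variable sums and integrals. This gives both lifting statements that we need, for polynomials and for morphisms.

Second, we construct a map $\varphi:F\to X$ and define $\Gamma$ as the group of all translations that preserve it. A short computation shows that the orbits of $\Gamma$ are the fibers of $\varphi$. The quotient is then a compact nilspace because it *is* $X$, so no theory of quotients is needed.

Theorem 1 is proved in Sections 3 and 4. We assume no result from [5, 6, 7, 11]. We also do not use the nilmanifold theorem or the lifting of small translations from [1, 9].

Several ideas are borrowed. The outer induction on $k$, the description of translations in Lemma 7, and the use of a point stabilizer and of inverse limits come from [5]. Cocycles come from [1], and discrepancy from [9]. Averaging over a period goes back to de Bruijn's work on the difference property [2].

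## 2. Standard background

For an abelian group $A$, every map $h:\{0,1\}^n\to A$ has a unique expansion $h(v)=\sum_S h_S\prod_{j\in S}v_j$, and hence a degree. Put
$$\operatorname{alt}(h)=\sum_v(-1)^{n-|v|}h(v).$$
The cubes of $\mathcal D_d(A)$ are the maps of degree at most $d$. Equivalently, they are the maps whose alternating sum vanishes on every $(d+1)$-dimensional face.

We write $C^n(X)$ for the $n$-cubes of a nilspace $X$. Having chosen a coordinate $v_j$, we write $[a,b]$ for the map equal to $a$ on $\{v_j=0\}$ and to $b$ on $\{v_j=1\}$. An *upper face* is a face defined by setting some coordinates equal to $1$. All morphisms are continuous.

For a map $\alpha:X\to X$, a cube $c$ and a face $Q$, let $\alpha^Qc$ be obtained from $c$ by applying $\alpha$ at the vertices in $Q$. A *translation of height $i$* is a homeomorphism $\alpha$ such that $\alpha^Qc$ is a cube whenever $c$ is a cube and $Q$ has codimension $i$.

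We use three basic facts about nilspaces.

**(N1) Gluing** [3, Lemma 3.1.7]. If $[a,b]$ and $[b,c]$ are cubes, then so is $[a,c]$.

**(N2) Bundle structure** [3, Theorem 3.2.19; 4, Proposition 2.1.9]. Let $X$ be a compact $k$-step nilspace, $k\ge1$. Its $k$-th structure group $A$ is a compact abelian group acting freely and continuously on $X$. The quotient $Y=X/A$ is a compact $(k-1)$-step nilspace, and the projection $\pi:X\to Y$ maps $C^n(X)$ onto $C^n(Y)$. If $c$ is a cube of $X$ and $h$ is $A$-valued, then $c+h$ is a cube if and only if $\deg h\le k$.

**(N3) Translations** [3, §3.2.4]. On a $k$-step nilspace, the $\Theta_i$ form a decreasing sequence of groups with $[\Theta_i,\Theta_j]\subseteq\Theta_{i+j}$ and $\Theta_{k+1}=\{\mathrm{id}\}$.

In (N2), the difference $y-x\in A$ of two points in the same fiber is continuous in $(x,y)$, by compactness. *Finite rank* means that all structure groups are Lie groups.

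We also use two classical facts about bundles.

**(T)** A free action of a compact Lie group on a compact metric space defines a locally trivial principal bundle [8]. A locally trivial bundle over Euclidean space is trivial [10, §11].

Finally, a compact abelian Lie group $A$ is the product of a torus and a finite group. It therefore has a *cover*: a continuous surjective homomorphism $p:B\to A$ with discrete kernel, where $B=\mathbb Z^a\times\mathbb R^b$. Such a $p$ is a covering map, its kernel is cocompact and free abelian of finite rank, and it maps some compact set onto $A$.

## 3. Cocycles on free nilspaces

Let $F$ be a free nilspace and $A$ an abelian Lie group, possibly discrete. An *$n$-cocycle* is a continuous map $\rho:C^n(F)\to A$ that is invariant under permutations of the $n$ coordinates and satisfies
$$\rho[a,b]+\rho[b,c]=\rho[a,c]$$
whenever $[a,b]$ and $[b,c]$ are cubes. A $0$-cocycle is any continuous function $F\to A$. Every continuous $f:F\to A$ gives an $n$-cocycle
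$$\partial^nf(c)=\operatorname{alt}(f\circ c).$$

**Proposition 4.** *Every $n$-cocycle on a free nilspace equals $\partial^nf$ for some continuous $f:F\to A$.*

*Proof.* We use induction on $n$ and, for fixed $n$, on the number of one-dimensional factors of $F$. All groups $A$ are treated simultaneously. The case $n=0$ is trivial. For $n\ge1$, additivity gives
$$\rho[a,a]=0,\qquad \rho[b,a]=-\rho[a,b].$$
This settles the case where $F$ is a point.

Otherwise write $F=F'\times\mathcal D_m(L)$ with $L\in\{\mathbb Z,\mathbb R\}$, choosing $L=\mathbb Z$ if possible. Let $e$ be the unit vector of this factor. Put $d=\min(m,n)\ge1$ and $\Delta_tf(x)=f(x+te)-f(x)$.

**Step 1: differentiating $\rho$.** For $b\in C^{n-d}(F)$ and $t\in L$, define
$$b^t(v,w)=b(v)+t\,w_1\cdots w_d\,e,\qquad \rho_t(b)=\rho(b^t),$$
where $v\in\{0,1\}^{n-d}$ and $w\in\{0,1\}^d$. Then $b^t$ is an $n$-cube, $\rho_t$ is an $(n-d)$-cocycle, and $\rho_t(b)$ is jointly continuous. Also $\rho_0=0$ and $(\partial^nf)_t=\partial^{n-d}\Delta_tf$.

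We claim that for every $n$-cube $c$ and every upper face $Q$ of codimension $d$,
$$\rho(c+te1_Q)-\rho(c)=\rho_t(c|_Q).\tag{1}$$
By symmetry we may take $Q=\{w_1=\dots=w_d=1\}$. Splitting along $w_j$, write $c=[c_0,c_1]$ and $c+te1_Q=[c_0,c_1']$. By additivity, the left side of (1) equals $\rho[c_1,c_1']$, which does not involve $c_0$. So the left side is unchanged when $c$ is replaced by $[c_1,c_1]$. Doing this for $j=1,\dots,d$ replaces $c$ by $(c|_Q)^0$, for which (1) is the definition of $\rho_t$.

Taking $c=b^s$ in (1) gives
$$\rho_{s+t}(b)=\rho_s(b)+\rho_t(b+se).\tag{2}$$

**Step 2: a reduction.** It suffices to find a continuous $f$ such that
$$\rho_t=\partial^{n-d}\Delta_tf\qquad\text{for all }t\in L.\tag{3}$$
Indeed, by (1) the cocycle $\rho'=\rho-\partial^nf$ is then invariant under adding $te1_Q$, for every upper face $Q$ of codimension $d$. Reflecting a coordinate only changes the sign of $\rho'$, so the same holds for every face of codimension $d$. The corresponding maps $t1_Q$ generate $C^n(\mathcal D_m(L))$. Hence $\rho'(c)$ depends only on the $F'$-component of $c$, and the inner induction finishes the proof.

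**Step 3: the case $L=\mathbb Z$.** By induction on $n$, we have $\rho_1=\partial^{n-d}u$ with $u$ continuous. Solve $\Delta_1f=u$ by summation in both directions, starting from $f=0$ on $F'\times\{0\}$. Then $f$ is continuous, and $\rho'=\rho-\partial^nf$ has $\rho'_1=0$. By (2), all $\rho'_t$ vanish, which is (3).

**Step 4: the case $L=\mathbb R$.** Now $F$ has no integer factors, so $C^n(F)$ is a real vector space.

We may assume that $A=\mathbb R^N$. To see this, use $\rho(0)=0$ to lift $\rho$ through the covering $\exp:\mathbb R^N\to A^\circ$ of the identity component, with $\tilde\rho(0)=0$. The error in each cocycle identity for $\tilde\rho$ is a continuous function on a vector space. It takes values in the discrete group $\ker\exp$ and vanishes at $0$, so it vanishes everywhere. Thus $\tilde\rho$ is a cocycle, and a solution for $\tilde\rho$ projects to one for $\rho$.

Define the $(n-d)$-cocycle $M(b)=\int_0^1\rho_t(b)\,dt$. Using (2) in the first and last equalities, we get
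$$\begin{aligned}
\rho_s(b)+M(b+se)-M(b)
&=\int_s^{s+1}\rho_t(b)\,dt-\int_0^1\rho_t(b)\,dt\\
&=\int_0^s\big(\rho_{t+1}(b)-\rho_t(b)\big)\,dt\\
&=\int_0^s\rho_1(b+te)\,dt.
\end{aligned}$$
By induction on $n$, we have $\rho_1=\partial^{n-d}u$ and $M=\partial^{n-d}g$ with $u,g$ continuous. Put $U(x',y)=\int_0^yu(x',t)\,dt$, so that $\Delta_sU(x)=\int_0^su(x+te)\,dt$. The displayed identity becomes
$$\rho_s+\partial^{n-d}\Delta_sg=\partial^{n-d}\Delta_sU.$$
So $f=U-g$ satisfies (3). ∎

For $d\ge0$, let $P_d(F,A)$ be the group of continuous $f:F\to A$ with $\partial^{d+1}f=0$. Equivalently, $f\circ c$ has degree at most $d$ for every cube $c$. In particular, $P_0(F,A)$ consists of the constants.

**Lemma 5 (lifting polynomials).** *If $p:B\to A$ is a cover, then every $u\in P_d(F,A)$ equals $p\circ T$ for some $T\in P_d(F,B)$.*

*Proof.* The components of $F$ are Euclidean spaces, so $u$ has a continuous lift $T_0:F\to B$. The cocycle $\partial^{d+1}T_0$ takes values in $\ker p$. By Proposition 4 it equals $\partial^{d+1}f$ for a continuous $f:F\to\ker p$. Take $T=T_0-f$. ∎

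**Lemma 6 (lifting morphisms).** *Let $\pi:X\to Y$ be as in (N2), with $A$ a Lie group. For every morphism $\phi:F\to Y$ from a free nilspace, there is a morphism $\sigma:F\to X$ with $\pi\sigma=\phi$.*

*Proof.* Let $W$ be the space of maps $q:\{0,1\}^{k+1}\to X$ such that $\pi q$ is a cube. Each $q\in W$ can be written as $c+h$, with $c$ a cube and $h$ taking values in $A$. Define its *discrepancy* by $\delta(q)=\operatorname{alt}(h)$. This is well defined by (N2). It is continuous, because $(c,h)\mapsto c+h$ is a continuous surjection of compact metric spaces and hence a quotient map.

The discrepancy is invariant under permutations of coordinates. It is also additive. Given $[q_0,q_1],[q_1,q_2]\in W$, choose cubes $[a,b]$ and $[b',c]$ with the same respective projections to $Y$. The map $[b-b',b-b']$ has degree at most $k$, so by adding it to the second cube we may assume $b'=b$. Then $[a,c]$ is a cube by (N1). Computing with these three cubes gives
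$$\delta[q_0,q_1]+\delta[q_1,q_2]=\delta[q_0,q_2].$$

By (T), the pullback of $X\to Y$ along $\phi$ is trivial on each component of $F$. So $\phi$ has a continuous lift $\sigma_0:F\to X$. The map $c\mapsto\delta(\sigma_0\circ c)$ is a $(k+1)$-cocycle, so it equals $\partial^{k+1}f$ by Proposition 4. Put $\sigma=\sigma_0-f$. Then $\delta(\sigma\circ c)=0$ for every $(k+1)$-cube $c$.

For a cube $c$ of any dimension, write $\sigma\circ c=c'+h$, where $c'$ is a cube above $\phi\circ c$. The alternating sum of $h$ vanishes on every $(k+1)$-dimensional face. Hence $\deg h\le k$, and $\sigma\circ c$ is a cube. ∎

## 4. Proof of Theorem 1

### Translations

We use the following observation twice. For $1\le i\le k$ and a continuous map $T$ from a free nilspace to an abelian Lie group,
$$T\in P_{k-i}\iff \deg\big((T\circ c)1_Q\big)\le k\ \text{ for all cubes $c$ and faces $Q$ of codimension $i$.}\tag{4}$$
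The forward implication holds because $\deg 1_Q=i$. Conversely, given a $(k+1-i)$-cube $b$, take $c(v,w)=b(v)$ and $Q=\{w_1=\dots=w_i=1\}$. Then $\partial^{k+1-i}T(b)=\operatorname{alt}((T\circ c)1_Q)=0$.

**Lemma 7.** *Let $F=F'\times\mathcal D_k(B)$ be free, with $F'$ of step $k-1$. For $1\le i\le k$, the group $\Theta_i(F)$ consists of the maps*
$$(\alpha,T):(x,z)\mapsto(\alpha x,\ z+T(x)),\qquad \alpha\in\Theta_i(F'),\quad T\in P_{k-i}(F',B).$$

*Proof.* For any homeomorphism $\alpha$, continuous $T$ and cube $(c,h)$ of $F$,
$$(\alpha,T)^Q(c,h)=\big(\alpha^Qc,\ h+(T\circ c)1_Q\big).$$
By (4), a map of this form lies in $\Theta_i(F)$ exactly under the stated conditions. In particular, shifts by $B$ lie in $\Theta_k(F)$. By (N3), every translation commutes with these shifts, and so has the form $(\alpha,T)$. ∎

Iterating, $\Theta_i(F)$ consists of the maps $g$ given by
$$(gx)_j=x_j+T_j(x_{<j}),\qquad T_j=0\ \ (j<i),\qquad T_j\in P_{j-i}(F_{j-1},B_j)\ \ (j\ge i).\tag{5}$$
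Note that $T_i$ is a constant. The homomorphism $\eta_j$ forgets the coordinates beyond $j$.

The $T_j$ are ordinary polynomials. Indeed, every map $v\mapsto x+\sum_l v_lh_l$ is a cube, so all $(d+1)$-fold differences of any $f\in P_d(F,\mathbb R)$ vanish. By Newton's interpolation formula, $f$ agrees with a polynomial of degree at most $d$ on each grid $\mathbb Z^a\times(\frac1N\mathbb Z)^b$. These polynomials coincide, since they agree on the integer grid, and by continuity they equal $f$.

Thus $P_d(F,\mathbb R)$ is finite-dimensional. The elements of its subgroup $P_d(F,\mathbb Z)$ have integer Newton coefficients, so this subgroup is discrete and finitely generated.

Consequently, (5) parametrizes $\Theta(F)$ by finitely many integers and real numbers. Composition and inversion are polynomial in these parameters. So $\Theta(F)$ is a Lie group, in the topology of locally uniform convergence, and each $\Theta_i(F)$ is closed. It is compactly generated, being an iterated extension of the groups $P_{j-1}(F_{j-1},B_j)$.

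### The map onto $X$

**Proposition 8.** *Let $X$ be a $k$-step CFR nilspace. Choose covers $B_i\to A_i$ of its structure groups, with kernels $\Lambda_i$, and put $F=\prod_i\mathcal D_i(B_i)$. There is a morphism $\varphi:F\to X$ such that, with*
$$\Gamma=\{\gamma\in\Theta(F):\varphi\gamma=\varphi\},$$
*the following hold for $1\le i\le k$.*

*(a) $\varphi$ maps each $C^n(F)$ onto $C^n(X)$, and maps some compact set onto $X$.*

*(b) If $\varphi(x)=\varphi(y)$ and $x_{<i}=y_{<i}$, then $y\in\Gamma_ix$.*

*(c) For every $x$, the set $\{y_i-x_i:\varphi(y)=\varphi(x),\ y_{<i}=x_{<i}\}$ equals $\Lambda_i$.*

*(d) $\Gamma$ is discrete and finitely generated.*

*Proof.* The case $k=0$ is trivial. For $k\ge1$, let $\pi:X\to Y$ be as in (N2), and let $p:B\to A$ be the chosen cover of the top structure group. Take $\varphi':F'\to Y$ and $\Gamma'$ from the induction hypothesis. By Lemma 6, lift $\varphi'$ to a morphism $\sigma:F'\to X$. On $F=F'\times\mathcal D_k(B)$ define
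$$\varphi(x,z)=\sigma(x)+p(z).\tag{6}$$
This is a morphism by (N2), and $\pi\varphi(x,z)=\varphi'(x)$.

(a) Given a cube $q$ of $X$, choose a cube $c$ of $F'$ with $\varphi'\circ c=\pi\circ q$. Then $q=\sigma\circ c+h$ with $\deg h\le k$. Lifting the coefficients of $h$ to $B$ gives a cube of $F$ above $q$. If compact sets $S'\subseteq F'$ and $S\subseteq B$ map onto $Y$ and $A$, then $S'\times S$ maps onto $X$.

(b) Suppose that $(x,z)$ and $(y,w)$ have the same image and agree below level $i$. There is $\alpha\in\Gamma'_i$ with $\alpha x=y$: use induction if $i<k$, and take the identity if $i=k$. Since $\varphi'\alpha=\varphi'$, the difference
$$u=\sigma-\sigma\circ\alpha:F'\to A$$
is defined and continuous.

Let $c$ be a cube of $F'$ and $Q$ a face of codimension $i$. The cubes $\sigma\circ c$ and $\sigma\circ(\alpha^Qc)$ lie above the same cube of $Y$. So their difference $(u\circ c)1_Q$ has degree at most $k$. By (4), $u\in P_{k-i}(F',A)$.

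By Lemma 5, lift $u$ to $T\in P_{k-i}(F',B)$. We have $p(T(x))=\sigma(x)-\sigma(y)=p(w-z)$. After adding a constant from $\ker p$ to $T$, we may therefore assume that $T(x)=w-z$. Then $\gamma=(\alpha,T)$ lies in $\Theta_i(F)$ and sends $(x,z)$ to $(y,w)$. It preserves $\varphi$, because $\sigma\circ\alpha+p\circ T=\sigma$.

(c) For $i=k$ this is immediate from (6). Since $p$ is onto, the $\varphi$-fiber through $(x,z)$ projects onto the $\varphi'$-fiber through $x$. So the case $i<k$ follows by induction.

(d) The map $(\alpha,T)\mapsto\alpha$ is a continuous homomorphism $\Gamma\to\Gamma'$. Its kernel is $P_{k-1}(F',\Lambda_k)$, which is discrete and finitely generated. Its image is also discrete and finitely generated, being a subgroup of the discrete, finitely generated nilpotent group $\Gamma'$. Hence so is $\Gamma$. ∎

**Proof of Theorem 1.** By (b), $\Gamma$ is fiber-transitive. By (b) with $i=1$, its orbits are the fibers of $\varphi$. So $\varphi$ induces a continuous bijection $F/\Gamma\to X$. By (a), this bijection maps cubes onto cubes and has compact domain. Since $X$ is Hausdorff, it is an isomorphism.

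In view of (d), it remains to check that $\eta_j(\Gamma)\cap\Theta_j(F_j)=\Lambda_j$. If $\gamma\in\Gamma$ and $\eta_j(\gamma)$ is the shift by $z\in B_j$, then (c), applied to $0$ and $\gamma(0)$, gives $z\in\Lambda_j$. Conversely, let $z\in\Lambda_j$. By (c) and (b), there is $\gamma\in\Gamma_j$ with $\gamma(0)_j=z$. By (5), $\eta_j(\gamma)$ is the shift by $z$. ∎

## 5. Proof of Theorem 2

Keep $F$ and $\Gamma$ from Proposition 8. Put $G=G_0=\Theta(F)$, $G_i=\Theta_i(F)$ and $K=\operatorname{Stab}_G(0)$. Recall that the group of Host–Kra cubes is generated by the maps that equal an element of $G_i$ on a face of codimension $i$ and equal the identity elsewhere.

Define $\psi:G\to F$ by $\psi(g)=g^{-1}(0)$. This map is continuous, its fibers are the cosets $Kg$, and $\psi(gh)=h^{-1}\psi(g)$. It sends Host–Kra cubes to cubes, as one sees by applying the generators successively to the constant cube $0$.

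Let $\omega(x)\in G$ be the shift by $-x$. Then $\omega$ is a continuous homomorphism with $\psi\omega=\mathrm{id}$. By (5), $\omega(x)\in G_i$ whenever $x_{<i}=0$, so $\omega$ sends cubes to Host–Kra cubes. Therefore $\psi$ induces isomorphisms
$$K\backslash G\cong F,\qquad K\backslash G/\Gamma\cong F/\Gamma\cong X.$$
We now check the three properties, using $G_ix=\{y:y_{<i}=x_{<i}\}$. Only $1\le i\le k$ needs attention.

1. With $x=\psi(g)$, the first identity reads $\Gamma x\cap G_ix=\Gamma_ix$, which is fiber-transitivity. For the second, suppose that $hg\in Kg\Gamma$ with $h\in G_i$. As $G_i$ is normal, the first identity gives $hg=\kappa g\gamma$ with $\kappa\in K$ and $\gamma\in\Gamma_i$. Then $\kappa=hg\gamma^{-1}g^{-1}\in K_i$. This proves $Kg\Gamma\cap G_ig\Gamma\subseteq K_ig\Gamma$, and the reverse inclusion is clear.

2. The set $KG_{i+1}=\psi^{-1}\{y:y_{<i+1}=0\}$ is closed.

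3. For $g\in G_i$, let $\tau(g)$ be the constant $T_i$ in (5), so that $\tau(g)=-\psi(g)_i$. This defines a continuous homomorphism $G_i\to B_i$, and shifts give a continuous section. Its kernel is $G_i\cap KG_{i+1}=K_iG_{i+1}$. Thus $G_i/(K_iG_{i+1})\cong B_i$ as topological groups. By (b) and (c), the image of $\Gamma_i$ is $\Lambda_i$. ∎

## 6. Proof of Theorem 3

As in [5], we use the inverse limit theorem [1, Theorem 4; 4, Theorem 2.7.3]. It says that $X$ is an inverse limit of $k$-step CFR nilspaces $X^m$ along continuous fibrations $\theta:X^m\to X^{m-1}$. We take $X^0$ to be a point.

Let $A^m$ and $Y^m=X^m/A^m$ be as in (N2). Each $\theta$ induces a fibration $Y^m\to Y^{m-1}$ and a continuous surjective homomorphism $\theta_*:A^m\to A^{m-1}$, with $\theta(x+a)=\theta(x)+\theta_*(a)$ [3, §3.3].

Put $Y=\varprojlim Y^m$ and $A=\varprojlim A^m$. Two points of $X$ above the same point of $Y$ differ by a unique element of $A$. Two cubes above the same cube differ by a map of degree at most $k$. Both statements hold because they hold at every level.

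Call a map *graded* if it is the limit of compatible continuous maps at the levels $m$. By induction on $k$, we construct a graded pro-free $F$ and a graded morphism $\varphi=(\varphi^m):F\to X$ with two properties:

- each $\varphi^m:F^m\to X^m$ is obtained by the construction in Proposition 8;
- (a) and (b) hold for $\varphi$ and $\Gamma=\{\gamma\in G:\varphi\gamma=\varphi\}$, where $G$ is the graded translation group.

Let $\varphi':F'\to Y$ be given by induction. It is enough to make the choices in Proposition 8 compatibly. We regard functions on $F'^{\,m-1}$ as functions on $F'^{\,m}$.

**The cover.** Let $N^m\le A^m$ be the kernel of $\theta_*$, and choose a cover $r^m:H^m\to N^m$. Put $B^m=H^1\times\dots\times H^m$. Given a cover $p^{m-1}:B^{m-1}\to A^{m-1}$, lift it to a continuous homomorphism $\ell^m:B^{m-1}\to A^m$. To do so, lift generators on the integer factors, and use the surjection of Lie algebras on the real factors. Then
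$$p^m(z,h)=\ell^m(z)+r^m(h)$$
is a cover of $A^m$ compatible with $p^{m-1}$.

Let $p:B=\prod_mH^m\to A$ be the limit. An equation $p(z)=a$ can be solved one coordinate at a time. Hence every solution at level $m$ extends to a full solution, and some product of compact sets maps onto $A$.

**Polynomials.** Every compatible family $u^m\in P_d(F'^{\,m},A^m)$ lifts to a compatible family $T^m\in P_d(F'^{\,m},B^m)$. Indeed, given $T^{m-1}$, the polynomial $u^m-\ell^mT^{m-1}$ takes values in $N^m$. Lift it through $r^m$ by Lemma 5, and append the result to $T^{m-1}$.

**The morphism $\sigma$.** Given $\sigma^{m-1}$, use Lemma 6 to choose any morphism $\tilde\sigma:F'^{\,m}\to X^m$ lifting $\varphi'^{\,m}$. The morphisms $\theta\tilde\sigma$ and $\sigma^{m-1}$ have the same projection to $Y^{m-1}$, so their difference lies in $P_k(F'^{\,m},A^{m-1})$. By Lemma 5, write $\theta\tilde\sigma-\sigma^{m-1}=p^{m-1}T$ with $T\in P_k(F'^{\,m},B^{m-1})$. Then $\sigma^m=\tilde\sigma-\ell^mT$ is a morphism lifting $\varphi'^{\,m}$, and $\theta\sigma^m=\sigma^{m-1}$.

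Now put $E^m=E'^{\,m}\times\mathcal D_k(H^m)$ and define $\varphi$ by (6). The proofs of (a) and (b) apply as written. In (b), the map $\alpha$ is graded, so $u$ is graded and has a graded lift $T$. Adding a constant keeps $T$ graded. This completes the induction.

As in Theorem 1, properties (a) and (b) show that $\Gamma$ is fiber-transitive and $X\cong F/\Gamma$. The group $G$ is a closed subgroup of $\prod_m\Theta(F^m)$, so it is pro-Lie. The group $\Gamma$ is a closed subgroup of the product of the discrete groups given by (d), so it is pro-discrete. All shifts of $F$ are graded, so the maps $\psi$ and $\omega$ of Section 5 give $F/\Gamma\cong K\backslash G/\Gamma$.

Finally, consider two points of $F^m$ that have the same $\varphi^m$-image and agree below level $i$. They lift to two points of $F$ with the same properties for $\varphi$. To see this, lift their $F'^{\,m}$-components to $x,y\in F'$ by induction on $k$, taking $x=y$ if $i=k$. Lift the last coordinate of the first point to any $z\in B$. The last coordinate of the second point is a level-$m$ solution of
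$$p(w)=\sigma(x)-\sigma(y)+p(z),$$
and so extends to a full solution $w$.

It follows that the image of $\Gamma$ in $\Theta(F^m)$ preserves $\varphi^m$ and satisfies (b). Since $\varphi^m$ satisfies (c), the proof of Theorem 1 shows that this image is a translation lattice. ∎

## References

1. O. Antolín Camarena and B. Szegedy, *Nilspaces, nilmanifolds and their morphisms*, arXiv:1009.3825.
2. N. G. de Bruijn, *Functions whose differences belong to a given class*, Nieuw Arch. Wiskunde (2) 23 (1951), 194–218.
3. P. Candela, *Notes on nilspaces: algebraic aspects*, Discrete Analysis 2017:15.
4. P. Candela, *Notes on compact nilspaces*, Discrete Analysis 2017:16.
5. P. Candela, D. González-Sánchez and B. Szegedy, *Free nilspaces, double-coset nilspaces, and Gowers norms*, arXiv:2305.11233.
6. P. Candela, D. González-Sánchez and B. Szegedy, *An inverse theorem for all finite abelian groups via nilmanifolds*, arXiv:2512.17468.
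7. P. Candela, D. González-Sánchez and B. Szegedy, *A proof of the Jamneshan–Tao conjecture by embedding nilspaces in nilmanifolds*, arXiv:2611.17567.
8. A. M. Gleason, *Spaces with a compact Lie group of transformations*, Proc. Amer. Math. Soc. 1 (1950), 35–43.
9. Y. Gutman, F. Manners and P. P. Varjú, *The structure theory of nilspaces II: Representation as nilmanifolds*, arXiv:1605.08948.
10. N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
11. B. Szegedy, *Structure of finite nilspaces and inverse theorems for the Gowers norms in bounded exponent groups*, arXiv:1011.1057.
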